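\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Om}{\overline\Omega}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\title[The sharp count of OGC's]{Orthogonal geodesic chords in nonconvex Riemannian disks: the sharp count by focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E10, 53C22, 58E05}

\begin{document}

\begin{abstract}
A Riemannian $N$-disk without orthogonal--tangent chords is known to contain $N$ orthogonal geodesic chords. We allow orthogonal--tangent chords, and prove that if each of them has at least $j$ focal points, then there are at least $\max\{0,\min\{N,2j-N+1\}\}$ orthogonal geodesic chords. This bound is attained for every $N\ge2$ and every $j$. We also show that, without orthogonal--tangent chords, the bound $N$ holds in every compact manifold of dimension $N\geq 3$ bounded by a sphere.
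\end{abstract}

\maketitle

\section{Introduction}

Let $(\Om,g)$ be a compact connected Riemannian manifold of dimension $N\ge2$, with interior $\Omega$ and nonempty boundary $\partial\Omega$. The metric and the boundary are of class $C^2$. Consider a nonconstant geodesic $\gamma\colon[0,\ell]\to\Om$ that starts orthogonally from $\partial\Omega$ and ends on $\partial\Omega$. It is an \emph{orthogonal geodesic chord} (OGC) if $\dot\gamma(\ell)$ is orthogonal to $\partial\Omega$ and $\gamma(]0,\ell[)\subset\Omega$. It is an \emph{O--T chord} if $\dot\gamma(\ell)$ is tangent to $\partial\Omega$. OGC's are counted by their images. We call $\Om$ a \emph{Riemannian $N$-disk} if it is homeomorphic to the closed ball of $\R^N$.

Lusternik and Schnirelmann \cite{LS} found $N$ OGC's in every convex body of $\R^N$. Bos \cite{bos} extended this to convex Riemannian disks, and he exhibited a nonconvex plane disk with no OGC. Giamb\`o, Giannoni and Piccione \cite{OT} replaced convexity with the absence of O--T chords, and Corona \cite{corona} extended their theorem to reversible Finsler metrics. Strongly concave disks, which arise from Seifert's conjecture on brake orbits \cite{seifert}, are studied by other methods in \cite{GGP15,GGP20}. We do not use those papers, and we make no claim on that conjecture.

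The theorem of \cite{OT} gives no information once an O--T chord exists, and this happens for an open set of metrics \cite[Appendix~A]{OT}. Our aim is a bound that applies to every disk. By the \emph{focal points} of an O--T chord $\gamma$ we mean the focal points of $\partial\Omega$ along $\gamma|_{]0,\ell[}$, counted with multiplicity. Set
\[
m(N,j)=\max\big\{0,\ \min\{N,\,2j-N+1\}\big\}.
\]

\begin{teo}\label{thm:main}
Let $(\Om,g)$ be a Riemannian $N$-disk in which every O--T chord has at least $j$ focal points. Then $\Om$ contains at least $m(N,j)$ distinct OGC's.
\end{teo}

\begin{teo}\label{thm:sharp}
For every $N\ge2$ and $j\ge0$ there is a smooth Riemannian $N$-disk with exactly $m(N,j)$ OGC's, in which every O--T chord has at least $j$ focal points.
\end{teo}

Thus O--T chords with at least $N$ focal points do not affect the bound $N$; this contains the theorem of \cite{OT}. Allowing $N-1$ focal points costs exactly one OGC. Allowing $\lfloor(N-1)/2\rfloor$ may cost all of them.

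The same method shows that, under the original assumption of \cite{OT}, only the topology of the boundary matters.

\begin{teo}\label{thm:fill}
Let $N\ge3$. Assume that $\partial\Omega$ is a homotopy sphere and that $(\Om,g)$ has no O--T chords. Then there are at least $N$ distinct OGC's. If their number is finite, then $\pi_1(\Om)$ has order at most $2$ and the algebra $H^*(\Om;\Z_2)$ is generated by one element.
\end{teo}

Topological restrictions under the stronger assumption that all normal geodesics return orthogonally to the boundary are studied in \cite{LPS}.

The lower bounds combine three known tools:
\begin{itemize}
\item a penalization of the constraint, used for this problem in \cite{corona};
\item equivariant cohomology, in the spirit of \cite{FR};
\item Morse index estimates through the perturbation theorem of Marino and Prodi \cite{MP}, as in \cite{LaSo,viterbo}.
\end{itemize}
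The key observation is that a critical curve of the penalized energy which is not an OGC begins and ends with arcs close to O--T chords. Its Morse index is therefore at least $2j$, whereas the relevant cohomology of a disk lies in the degrees $N-1,\dots,2N-2$. Theorem~\ref{thm:fill} also uses a theorem of F\'elix, Halperin and Thomas and an argument of Spivak.

Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. We start with a convex body having $N$ OGC's. Each unwanted one is hidden behind a bend, as in the example of Bos, inside a microscopic fin. The fin is designed so that only geodesics with $j$ focal points can graze it.

\section{A penalized functional framework}

\subsection{The boundary and its focal points}
We regard $\Om$ as a domain in a closed Riemannian $N$-manifold $M$. Fix a $C^2$ function $\phi$ on $M$ and $\delta_0>0$ such that $\Omega=\{\phi<0\}$, $\partial\Omega=\{\phi=0\}$ and $\nabla\phi\ne0$ on the collar $\{|\phi|\le\delta_0\}$. There is $\ell_0>0$ such that a geodesic starting orthogonally from $\partial\Omega$ cannot return to $\partial\Omega$ within length $\ell_0$.

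Let $\gamma\colon[0,\ell]\to\Om$ be such a geodesic, with unit speed. By the focal index theorem, its number $\nu(\gamma)$ of focal points in $]0,\ell[$ is the index of
\begin{equation}\label{eq:index}
I_\gamma(V,V)=\int_0^\ell\big(|V'|^2-g(\mathrm{Rm}(V,\dot\gamma)\dot\gamma,V)\big)\,\mathrm dt-\mathrm{II}\big(V(0),V(0)\big)
\end{equation}
on the fields with $V(0)\in T\partial\Omega$ and $V(\ell)=0$. The second fundamental form $\mathrm{II}$ is positive where $\partial\Omega$ is strictly convex.

Negative definiteness on a finite-dimensional space is an open condition. Hence $\nu$ is \emph{lower semicontinuous} with respect to $\gamma(0)$ and $\ell$. The same holds if the metric, and the boundary near $\gamma(0)$, also vary in the $C^2$ topology.

\subsection{Path spaces and the penalized energy}
Let $\mathfrak P$ be the Hilbert manifold of $H^1$ curves $x\colon[0,1]\to M$ with endpoints in $\partial\Omega$. Let $\mathfrak M\subset\mathfrak P$ consist of the curves in $\Om$. For $n\in\mathbb N$ define
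\[
\Fcal_n(x)=\int_0^1\big(|\dot x|^2+n\,\phi_+(x)^3\big)\,\mathrm ds,\qquad \phi_+=\max\{\phi,0\}.
\]
This is the action of a natural Lagrangian on a closed manifold. As is standard, it is of class $C^2$ on $\mathfrak P$, it satisfies the Palais--Smale condition, and its Hessian at a critical point is Fredholm with finite Morse index. On $\mathfrak M$ it equals the energy $\Fcal_0$.

Let $\Ccal$ be the space of continuous curves in $\{\phi<\delta_0\}$ with endpoints in $\partial\Omega$, and let $\Ccal_0\cong\partial\Omega$ be the constant ones. The inclusion $\mathfrak M\to\Ccal$ is a weak homotopy equivalence, by the collar and the usual approximation of continuous families of curves.

\begin{lem}\label{lem:depth}
For each $b>0$ there are $\eta_n\to0$ such that $\Fcal_n(x)\le b$ implies $\phi\circ x\le\eta_n$. In particular $\{\Fcal_n\le b\}\subset\Ccal$ for large $n$.
\end{lem}

\begin{proof}
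Put $K_0=\max|\nabla\phi|$. The function $\phi\circ x$ vanishes at $0$ and is $\frac12$-H\"older with constant $K_0\sqrt b$. If its maximum is $\eta>0$, it is at least $\eta/2$ on an interval of length $\eta^2/(4K_0^2b)$. Thus $n\eta^5\le32K_0^2b^2$.
\end{proof}

\subsection{Backward reparameterization}
The involution $\Rcal x(s)=x(1-s)$ preserves all these spaces and functionals. Homology and cohomology have coefficients in $\Z_2$. We write $H^*_\Rcal$ for Borel equivariant cohomology. It is a module over $\Z_2[w]$, where $\deg w=1$.

\begin{lem}\label{lem:tower}
Suppose that $H^q(\Ccal,\Ccal_0)\cong H^{q-d}(\Sp^{N-1})$ for all $q$ and some $d\ge0$. Then there is $\alpha\in H^d_\Rcal(\Ccal,\Ccal_0)$ with $w^{N-1}\alpha\ne0$.
\end{lem}

\begin{proof}
Consider the Gysin sequence of the pair:
\[
H^{q-1}_\Rcal\xrightarrow{\ w\ }H^q_\Rcal\longrightarrow H^q\longrightarrow H^q_\Rcal\xrightarrow{\ w\ }H^{q+1}_\Rcal.
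\]
By induction $H^q_\Rcal=0$ for $q<d$, so $H^d_\Rcal$ injects into $H^d=\Z_2$. Exactness at $H^d$ forces $H^d_\Rcal\ne0$. Hence $H^d_\Rcal\to H^d$ is onto, and $w$ is injective on $H^d_\Rcal$. It is also injective on $H^q_\Rcal$ for $d<q<d+N-1$, because $H^q=0$ there.
\end{proof}

\section{On the critical curves of the penalized energy}

Every OGC, parameterized on $[0,1]$, is a critical point of every $\Fcal_n$. The other critical points are controlled as follows.

\begin{prop}\label{prop:crit}
Assume that every O--T chord has at least $j$ focal points, and fix $b>0$. For large $n$, every nonconstant critical point $x$ of $\Fcal_n$ with $\Fcal_n(x)\le b$ has these properties:
\begin{enumerate}
\item $\Fcal_n(x)\ge\ell_0^2$ and $\Rcal x\ne x$;
\item either $x$ is an OGC, or its Morse index is at least $2j$.
\end{enumerate}
If there are no O--T chords, then for large $n$ every such $x$ is an OGC.
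\end{prop}

\begin{proof}
Put $u=\phi\circ x$ and $v=|\dot x(0)|$. The vectors $\dot x(0)$ and $\dot x(1)$ are orthogonal to $\partial\Omega$, and
\begin{equation}\label{eq:EL}
\tfrac{\mathrm D}{\mathrm ds}\dot x=\tfrac{3n}2u_+^2\,\nabla\phi(x),\qquad |\dot x|^2=v^2+nu_+^3 .
\end{equation}
By uniqueness for the Cauchy problem, $v>0$. So $\dot x(\frac12)\ne0$, whence $\Rcal x\ne x$. Also $v^2\le\Fcal_n(x)\le b$.

Let $C>0$ bound the Hessian of $\phi$. By Lemma~\ref{lem:depth}, for large $n$ we have
\[
u''\ge-C(v^2+nu^3)+\tfrac{3n}2u^2|\nabla\phi|^2\ge-Cv^2\qquad\text{where }u\ge0.
\]
Suppose that $u(s_0)=0$ and $u'(s_0)>0$ for some $s_0<1$. Since $u(1)=0$, the function $u'$ has a first zero after $s_0$. Integrating $(u'^2)'\ge-2Cv^2u'$ up to that zero gives
\begin{equation}\label{eq:angle}
u'(s_0)/v\le\sqrt{2C\eta_n}.
\end{equation}
Consequently, for large $n$ the curve $x$ starts into $\Omega$, and so does $\Rcal x$.

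Let $s_->0$ be the first return of $x$ to $\partial\Omega$. Then $x|_{[0,s_-]}$ is a geodesic, so $v\ge vs_-\ge\ell_0$. This proves (1). If $s_-=1$, then $x$ is an OGC. Otherwise let $s_+\in[s_-,1[$ be the last zero of $u$ before $1$. Denote by $\gamma^-$ the arc $x|_{[0,s_-]}$, and by $\gamma^+$ the arc $x|_{[s_+,1]}$ run backwards. The penalty vanishes to second order along both arcs. Extending by zero the fields in \eqref{eq:index}, we see that $x$ has Morse index at least $\nu(\gamma^-)+\nu(\gamma^+)$.

Now take any sequence of such critical points $x_n$, with $n\to\infty$. The arcs $\gamma_n^\pm$ have lengths in $[\ell_0,\sqrt b]$, so they converge along a subsequence. By \eqref{eq:angle}, applied to $x_n$ and $\Rcal x_n$, both limits are O--T chords. Lower semicontinuity gives $\nu(\gamma_n^\pm)\ge j$ eventually. This proves (2) and the last assertion.
\end{proof}

\section{Crossing the critical levels}

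We use two standard facts about a $C^2$ functional $f$ satisfying the Palais--Smale condition, with Fredholm Hessians at its critical points.

The first is the description of critical levels \cite[Chapter~I, \S\S3--5]{chang}. Suppose that $a<a'$ are regular values, with one critical value between them, carrying finitely many critical points. Then the (co)homology of $(\{f\le a'\},\{f\le a\})$ is, by deformation and excision, the direct sum of the critical groups of those points. The critical groups of a point vanish in degrees below its index and above its index plus nullity.

The second is the Marino--Prodi theorem \cite{MP,LaSo}. Let $\mathcal K$ be a compact set of critical points and let $U_\rho$ be its $\rho$-neighborhood. For small $\rho$ there are arbitrarily $C^2$-small perturbations of $f$, supported in $U_{2\rho}$, which satisfy the Palais--Smale condition and have only nondegenerate critical points in $U_\rho$.

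\begin{prop}\label{prop:count}
Assume that every O--T chord has at least $j$ focal points. Let $\alpha\in H^q_\Rcal(\Ccal,\Ccal_0)$ satisfy $w^r\alpha\ne0$, where $r\geq0$ and $q+r<2j$. Then there are at least $r+1$ distinct OGC's.
\end{prop}

\begin{proof}
Suppose that there are at most $r$. Cycles have compact support, so $w^r\alpha$ is nonzero on $(\mathfrak M\cap\{\Fcal_0\le b\},\Ccal_0)$ for some $b$. Fix $n$ so that Lemma~\ref{lem:depth} and Proposition~\ref{prop:crit} apply at the level $b+3$.

Let $\mathcal K$ be the set of nonconstant critical points in $\{\Fcal_n\le b+3\}$ that are not OGC's. Convergent sequences of critical points converge in $C^1$, by \eqref{eq:EL}. A curve of $\mathfrak P$ that is $C^1$-close to an OGC meets $\partial\Omega$ only at its endpoints. Hence $\mathcal K$ is compact. Since $\Rcal$ acts freely near $\mathcal K$, we can apply the Marino--Prodi theorem in the quotient. We obtain an invariant functional $f$ with $|f-\Fcal_n|<1$.

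Take first $\rho$, and then the perturbation, small enough. By the Palais--Smale condition, $f$ has no critical point in $(U_{2\rho}\setminus U_\rho)\cap\{\Fcal_n\le b+3\}$. By lower semicontinuity of the index, its critical points in $U_\rho$ have index at least $2j$. Thus $f$ has finitely many nonconstant critical points in $\{f\le b+2\}$. Each is an OGC or is nondegenerate of index at least $2j$.

Choose regular values $0<a_0<\dots<a_l$, with $a_0$ small, $a_l\in\left]b+1,b+2\right[$, and at most one critical value between consecutive ones. Put $X_k=\{f\le a_k\}\subset\Ccal$. The curves of $X_0$ lie in the collar. Project them to $\partial\Omega$ and then shrink them to their midpoints. This deforms $X_0$ equivariantly into $\Ccal_0$, inside $\Ccal$ and keeping $\Ccal_0$ fixed. Hence $\alpha$ vanishes on $(X_0,\Ccal_0)$.

Suppose that a class $\beta$ of degree less than $2j$ vanishes on $(X_{k-1},\Ccal_0)$. Its restriction to $(X_k,\Ccal_0)$ comes from $H^*_\Rcal(X_k,X_{k-1})$. This module is a direct sum of critical groups, one for each pair $\{x,\Rcal x\}$. The class $w$ acts on it as zero, because $x$ and $\Rcal x$ have disjoint neighborhoods. So $w\beta$ vanishes on $(X_k,\Ccal_0)$. If the level contains no OGC, the module is zero in degrees below $2j$, and $\beta$ itself vanishes on $(X_k,\Ccal_0)$.

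At most $r$ levels contain an OGC. By induction $w^r\alpha$ vanishes on $(X_l,\Ccal_0)$. This is a contradiction, since $X_l\supset\mathfrak M\cap\{\Fcal_0\le b\}$.
\end{proof}

\begin{prop}\label{prop:finite}
Assume that there are no O--T chords and finitely many OGC's. Then $\Ccal$ has finitely many components, and $H_q(\Ccal)=0$ for large $q$.
\end{prop}

\begin{proof}
Given $b$, for large $n$ all nonconstant critical points in $\{\Fcal_n\le b\}$ are OGC's. Minimizing $\Fcal_n$, with $b$ large, we find an OGC in every component of $\Ccal$ that misses $\Ccal_0$. This gives the first claim.

The Hessian of $\Fcal_n$ at an OGC does not depend on $n$. Let $q$ exceed the index plus nullity of every OGC. A class in $H_q(\Ccal,\Ccal_0)$ is represented in $\mathfrak M\cap\{\Fcal_0\le b\}$ for some $b$. The critical groups of $\Fcal_n$ at the OGC's vanish in degree $q$, so the class comes from a small sublevel. As above, it is then zero. Since $\Ccal_0\cong\partial\Omega$, the second claim follows.
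\end{proof}

\section{Proof of the lower bounds}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume $m(N,j)\ge1$. Since $\Om$ is contractible, the endpoint map identifies $H^*(\Ccal,\Ccal_0)$ with the cohomology of $\Sp^{N-1}\times\Sp^{N-1}$ relative to the diagonal. So Lemma~\ref{lem:tower} applies with $d=N-1$. The integer $r=m(N,j)-1$ satisfies $r\le N-1$ and $N-1+r<2j$. Proposition~\ref{prop:count} concludes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:fill}}
We need the following result of \cite{FHT1,FHT2}: \emph{if $X$ is a simply connected finite complex and the mod $p$ Betti numbers of its based loop space $\mathcal LX$ grow at most polynomially, then $H^*(X;\Z_p)$ is a Poincar\'e duality algebra.}

Assume that there are finitely many OGC's. The components of $\Ccal$ correspond to the elements of $\pi_1(\Om)$, so this group is finite by Proposition~\ref{prop:finite}. Let $X$ be the universal cover of $\Om$, which is compact.

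Let $F$ be the fiber of the fibration $\Ccal\to\partial\Omega$, $x\mapsto x(0)$. It is the homotopy fiber of $\partial\Omega\to\Om$, and also of $\partial X\to X$. In particular its Betti numbers are finite. By Proposition~\ref{prop:finite} and the Wang sequence, $H_q(F)\cong H_{q+N-2}(F)$ for large $q$. So these Betti numbers are bounded.

Pull back the path fibration of $\partial\Omega$ to a component $F_0$ of $F$. This gives a fibration $\mathcal L\Sp^{N-1}\to\mathcal LX\to F_0$ with trivial monodromy. By the Serre spectral sequence, the Betti numbers of $\mathcal LX$ grow at most linearly. Hence $H^*(X)$ is a Poincar\'e duality algebra. By Lefschetz duality, $H^*(X,\partial X)$ is then a free $H^*(X)$-module on one generator $u$, of some degree $k\ge1$.

Following Spivak \cite{spivak}, consider the spectral sequence
\[
E_2^{p,q}=H^p(X)\otimes\widetilde H^{q-1}(F)\ \Longrightarrow\ H^{p+q}(X,\partial X).
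\]
Its lowest nonzero row is $q=k$, with $E_2^{0,k}=\Z_2u$. The edge map from this row to $H^*(X,\partial X)$ is multiplication by $u$, hence bijective. Suppose there is a next nonzero row $q'$. Injectivity of the edge map forces $E_2^{0,q'}$ to survive, and this contradicts surjectivity. Thus $F$ has the mod $2$ cohomology of $\Sp^{k-1}$.

The constant curves form a section of $\Ccal\to\partial\Omega$. Therefore $H^q(\Ccal,\Ccal_0)\cong H^{q-k+1}(\Sp^{N-1})$. Lemma~\ref{lem:tower} and Proposition~\ref{prop:count}, in which $j$ is now arbitrary, give $N$ OGC's.

Finally, $F$ has $|\pi_1(\Om)|$ components, so $|\pi_1(\Om)|\le2$. The restriction $H^*(\Om)\to H^*(\partial\Omega)$ is zero in positive degrees. The Gysin sequence of $F\to\partial\Omega\to\Om$ then shows that the Euler class generates $H^*(\Om)$.\qed

\section{On the optimality of the bound}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. For $j\ge N$ take an ellipsoid with distinct axes. For $j=0$ take the example of \cite{bos} if $N=2$, and the example with $j=1$ if $N\ge3$. From now on,
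\[
1\le j\le N-1,\qquad m=m(N,j),\qquad b=N-1-j.
\]

\subsection{A convex body with edges}
We recall some facts on support functions \cite{schneider}. For a smooth $h>0$ on $\Sp^{N-1}$ put
\[
P(\omega)=\nabla h(\omega)+h(\omega)\,\omega,\qquad R_h=\nabla^2h+h\,\Id.
\]
If $R_h\ge0$, then $h$ is the support function of a convex body $K$, and $P(\omega)$ is the unique point of $\partial K$ with outer normal $\omega$. A \emph{normal segment} of $K$ is a chord that starts at $P(\omega)$ in the direction $-\omega$. Its focal points lie at the distances given by the eigenvalues of $R_h(\omega)$. Its line contains a point $A$ if and only if $\omega$ is critical for $h-\langle A,\cdot\rangle$. It ends at $P(-\omega)$ if and only if $\omega$ is critical for the \emph{width} $h(\omega)+h(-\omega)$.

Let $e_0,\dots,e_{N-1}$ be the standard basis of $\R^N$.

\begin{lem}\label{lem:body}
There are a convex body $K$ with smooth support function, a number $\eta>0$, and smooth compact $b$-disks $\Sigma_i\subset\partial K$ centered at $e_i$, for $m\le i\le N-1$, with the following properties.
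\begin{itemize}
\item[(a)] $K$ contains the ball of radius $\frac9{10}$ about $0$, and all normal segments pass within $\frac1{100}$ of $0$. The critical points of the width are the $\pm e_k$, and their normal segments lie on the coordinate axes.
\item[(b)] The tangent cone of $K$ at $A\in\Sigma_i$ is the product of $T_A\Sigma_i$ with a round cone in the normal space. The axis and the half-angle $\beta(A)\in\left]\frac\pi4,\frac\pi2\right[$ depend smoothly on $A$. At $A=e_i$ the axis has direction $-e_i$.
\item[(c)] Let a normal segment end at $A\in\Sigma_i$, and let $p$ be the projection of its unit direction to $T_A\Sigma_i$. Then $|p|\le\frac12$. If $|p|\le\eta$, the segment has at least $j$ interior focal points. If $p=0$, then $A=e_i$ and the direction is $e_i$.
\item[(d)] A line orthogonal to $\Sigma_i$ at $A$ meets $\bigcup_k\Sigma_k$ only at $A$.
\end{itemize}
\end{lem}

\begin{proof}
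\emph{Construction.} The function $Q(\omega)=\sum_kk\,\omega_k^2$ on the sphere has the critical points $\pm e_i$, of index $i$. For $i\ge m$ choose an orthogonal splitting $e_i^\perp=X_i\oplus Z_i$, with $\dim X_i=j$, such that $\nabla^2Q(e_i)$ has index $\min\{i,j\}$ on $X_i$. This is a nonempty open condition. If $b>0$, we can therefore also require that $X_i$ contain no $e_k$.

Fix $i\ge m$ and write $e=e_i$. Let $\Pi$ be the projection to $\R e\oplus Z_i$, and let $S_i$ be the sphere in this subspace with diameter $[0,e]$. The support function of $S_i$ is
\[
\tau(\omega)=\tfrac12\big(\langle\omega,e\rangle+|\Pi\omega|\big).
\]
It has a nondegenerate maximum $1$ at $e$, and $R_\tau(e)=\frac12\Pi_Z$, where $\Pi_Z$ projects to $Z_i$. Let $V_k$ be small caps about the $e_k$. On $V_i$ we have $0\le R_\tau\le\Id$ and $|\nabla\tau|^2\le C(1-\tau)$ for some $C$.

Take $0<c_2<c_1$ with $\{\tau\ge1-c_1\}$ inside the interior of $V_i$. Choose a smooth function $\Phi$ on $\R$, the same for all $i$, such that:
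\begin{itemize}
\item $\Phi$ is a constant $\Phi_0$ on $]-\infty,1-c_1]$, and $\Phi(t)=t$ for $t\ge1-c_2$;
\item $0<\Phi''(t)\le\frac1{4C(1-t)}$ in between.
\end{itemize}
This is possible for $c_2\ll c_1$, because $\int^1\mathrm dt/(1-t)$ diverges. We have
\[
R_{\Phi\circ\tau}=\Phi'R_\tau+(\Phi-\tau\Phi')\,\Id+\Phi''\,\nabla\tau\otimes\nabla\tau.
\]
By convexity $\Phi+(1-\tau)\Phi'\le1$. Hence $0\le R_{\Phi\circ\tau}\le\frac54\Id$ on $V_i$, and $R_{\Phi\circ\tau}>0$ where $\tau<1-c_2$.

Let $o=\Phi\circ\tau-\Phi_0$ on each $V_i$ with $i\ge m$, and $o=0$ elsewhere. Choose a smooth $\zeta$ that vanishes on all the $V_k$ and satisfies $\zeta(\omega)+\zeta(-\omega)=1$. For small $\kappa>0$ set
\[
h(\omega)=\Phi_0+o(\omega)-o(-\omega)+\kappa\,\zeta(\omega)Q(\omega).
\]
Then $h=\Phi\circ\tau$ on $V_i$ for $i\ge m$, and $R_h>0$ outside these caps. So $h$ is the support function of a body $K$, whose width is $2\Phi_0+\kappa Q$. If the caps and $\kappa$ are small, $h$ is $C^1$-close to $1$. Together with $\nabla h(e_k)=0$, this gives (a). We let $\Sigma_i$ be a small disk about $e$ in $S_i$.

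\emph{Proof of (b) and (d).} Write $A\in\Sigma_i$ as $A=\frac12(e+a)$, where $|a|=1$. If $R_h(\omega)>0$, then $\omega$ is the only outer normal at $P(\omega)$. So the outer normals at $A$ are exactly the $\omega$ with $\Pi\omega\in\R_+a$ and $\tau(\omega)\ge1-c_2$. They form a round cone about $a$ in the normal space $\R a\oplus X_i$. Passing to the polar cone gives (b), with
\[
\sin\beta(A)=\frac{2(1-c_2)}{1+\langle a,e\rangle}.
\]
A line orthogonal to $S_i$ at $A$ can meet $S_i$ again only at the antipodal point. If $b>0$ and $k\ne i$, then $e_k-e_i$ is not orthogonal to $Z_i=T_e\Sigma_i$. If $b=0$, there is only one disk. So (d) holds for small disks.

\emph{Proof of (c).} Put $h_e=h-\langle e,\cdot\rangle$. We claim that $-e$ is the only critical point $\omega\in\R e\oplus X_i$ of $h_e$ with $h_e(\omega)>0$.

Outside $\pm V_i$ we have $|\nabla h|<|\nabla\langle e,\cdot\rangle|$ if $\kappa$ is small, so there are no critical points there. On $V_i\cap(\R e\oplus X_i)$ we have
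\[
h_e=\Phi(\tau)-\tau,\qquad\nabla h_e=(\Phi'(\tau)-1)\,\nabla\langle e,\cdot\rangle,
\]
so the critical points there have $h_e=0$. Finally, if $\omega=-\omega'$ with $\omega'\in V_i$, criticality means
\begin{equation}\label{eq:meridian}
\kappa\nabla Q=(\Phi'(\tau)-1)\,\nabla\langle e,\cdot\rangle\qquad\text{at }\omega'.
\end{equation}
Suppose that $\omega'\ne e$. By \eqref{eq:meridian}, the $X_i$-component of $\omega'$ is an eigenvector of $Q$. For $b>0$ this was excluded. For $b=0$ we have $i=N-1$, so $Q$ has positive derivative along the meridian towards $e$. This contradicts \eqref{eq:meridian}, since $\Phi'\le1$. The claim is proved.

Thus the axial segment is the only normal segment that ends at $e$ orthogonally to $\Sigma_i$. If $\ell$ is its length, then
\[
R_h(-e)-\ell\,\Id=\kappa\nabla^2Q(e)-\tfrac12\Pi_Z.
\]
For small $\kappa$ this form has index at least $b+\min\{i,j\}$. Since $i\ge2j-N+1$, this number is at least $j$. So the axial segment has at least $j$ interior focal points.

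By (a), normal segments have length at least $1$. By compactness, if $\Sigma_i$ and $\eta$ are small, every segment in (c) with $|p|\le\eta$ is close to the axial one. It therefore has at least $j$ focal points. If $p=0$, its direction is orthogonal to $\Sigma_i$ and close to $e$, hence is an outer normal at $A$. It is then a critical point of the width, so it equals $e$, and $A=e$. The bound $|p|\le\frac12$ follows from (a) when $\Sigma_i$ is small.
\end{proof}

\subsection{The model of a fin}
Use polar coordinates $r\theta$ on $\R^{j+1}$, with $\theta=(\theta_0,\dots,\theta_j)\in\Sp^j$. Let $\beta$ range over a compact subset of $\left]\frac\pi4,\frac\pi2\right[$ containing all the $\beta(A)$. With $B$ the closed unit ball, put
\[
C_\beta=\{r\theta:\theta_0\ge\cos\beta\},\qquad c_\beta=(1/\sin\beta,0,\dots,0),\qquad D=c_\beta+C_\beta+B.
\]
Thus $D$ is the cone $C_\beta$ with its vertex rounded off, and $r$ has a positive lower bound on $D$. Its boundary consists of two parts. The \emph{wall} is $\{\theta_0=\cos\beta,\ r\ge\cot\beta\}$. The \emph{tip} is the open part of the unit sphere about $c_\beta$ that is visible from $0$; on it $r<\cot\beta<1$. We use the same names in $\Dcal=D\times\R^b$, whose last coordinate is $z$.

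Fix smooth functions $\chi_0(r),\chi(r)\in[0,1]$. We require $\chi_0=1$ for $r\le4$ and $\chi_0=0$ for $r\ge5$. We require $\chi$ to be supported in $]2,3[$ and equal to $1$ on $[\frac94,\frac{11}4]$. For $L\ge1$ and $\sigma\in[0,1]$ put
\[
\delta=1/L,\qquad\lambda=1+(L-1)\chi_0(r),\qquad\mathrm ds=\lambda\,\mathrm dr,\qquad\psi=\arctan(\theta_1/\theta_0),
\]
and define
\begin{equation}\label{eq:model}
G_{L,\sigma}=(1+2\sigma\delta^2\Lambda_1\chi\psi)\,\mathrm ds^2+r^2g_{\Sp^j}+(1-2\sigma\delta^2\Lambda_2\chi\theta_0)\,|\mathrm dz|^2 .
\end{equation}
Here $\Lambda_1=10^4$, and $\Lambda_2$ is a constant with $\Lambda_2\ge4\Lambda_1/(\eta^2\cos\beta)$ for all $\beta$.

The factor $\lambda$ stretches the cone into a thin channel. The $\Lambda_1$-term bends the channel. The $\Lambda_2$-term keeps the wall convex in the directions with a definite $z$-component. We only use the parameters
\[
(L,\sigma)\in\Gamma=\big([1,L_*]\times\{0\}\big)\cup\big(\{L_*\}\times[0,1]\big),
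\]
with $L_*$ large. The metric $G_{1,0}$ is Euclidean, and every $G_{L,\sigma}$ is Euclidean for $r\ge5$. The momentum $p\in\R^b$ conjugate to $z$ is constant along geodesics.

A \emph{ray} is a unit speed geodesic contained in $\Dcal$, of one of two kinds. An \emph{outgoing} ray starts orthogonally from $\partial\Dcal$, so that $p=0$. An \emph{incoming} ray has $|p|\le\frac12$ and comes from infinity along a straight half-line, whose backward direction is interior to $C_\beta\times\R^b$.

\begin{lem}\label{lem:model}
If $L_*$ is large, the following hold for all $\beta$ and all $(L,\sigma)\in\Gamma$.
\begin{itemize}
\item[(i)] No incoming ray stays in $\Dcal$ for all positive times. If an incoming ray is somewhere tangent to $\partial\Dcal$, then $|p|<\eta$.
\item[(ii)] Along an outgoing ray $r$ increases, and $r\to\infty$ if the ray stays in $\Dcal$ forever. The ray never returns orthogonally to $\partial\Dcal$. If it is tangent to $\partial\Dcal$ at some time, then it starts on the tip and has at least $j$ focal points before that time.
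\item[(iii)] If $\sigma=1$, no outgoing ray goes to infinity in the direction of the axis of $C_\beta$.
\end{itemize}
\end{lem}

\begin{proof}
By the \emph{bend} we mean $\{2<r<3\}$ if $\sigma>0$, and the empty set if $\sigma=0$. Let $p_s$ be the momentum conjugate to $s$, and put $J=r^2|\dot\theta|$. The geodesic equations give
\begin{align}
\tfrac{\mathrm D}{\mathrm dt}(r^2\dot\theta)&=\sigma\delta^2\chi\,\big(\Lambda_1\dot s^2\,\nabla\psi-\Lambda_2|\dot z|^2\,\nabla\theta_0\big),\label{eq:theta}\\
\dot p_s&=\tfrac r\lambda|\dot\theta|^2+O(\delta^3).\label{eq:ps}
\end{align}
Derivatives in \eqref{eq:theta} are those of the unit sphere. The error in \eqref{eq:ps} occurs only in the bend.

\emph{Step 1: outside the bend.} Here $J$ is constant, $\ddot s\ge0$, and $\theta$ moves along a great circle. Inside $\Dcal$ it can sweep only an angle less than $\pi$. From a turning point $\dot s=0$ at radius $r_1$ out to infinity, the angle swept is
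\begin{equation}\label{eq:sweep}
\int_{r_1}^\infty\frac{\lambda\,r_1\,\mathrm dr}{r\sqrt{r^2-r_1^2}}\ge\frac\pi2.
\end{equation}
An incoming ray that avoided the bend and stayed in $\Dcal$ forever would have $J>0$ and would sweep at least $\pi$. So there is no such ray.

\emph{Step 2: the bend.} Let $L=L_*$. A ray needs time at least $L$ to cross $\{1\le r\le2\}$ or $\{3\le r\le4\}$. If it does so, Step~1 gives $J\le16\pi\delta$. Suppose that it then enters the bend. By \eqref{eq:theta} and \eqref{eq:ps}, for a time $2L$ we have $J=O(\delta)$, and $p_s$ varies by $O(\delta^2)$. Moreover $\dot s^2=1-|p|^2+O(\delta^2)$. Hence the ray crosses the bend with $\dot s$ almost constant, unless it leaves $\Dcal$ first. An incoming ray that has crossed the bend still has $J=O(\delta)$, so $\dot s$ stays bounded away from zero until it leaves $\Dcal$. This proves the first claim of (i).

Now consider an outgoing ray that starts on the wall at $r\le3$, still with $L=L_*$. On bounded time intervals $r=r(0)+O(\delta)$. The curve $\theta$ is $C^1$-close to the great circle through the pole $\theta_0=1$, run at speed $1/r(0)$. Also $\dot p_s>0$ by \eqref{eq:ps}. So at its first return to $\partial\Dcal$ this ray crosses the opposite wall transversally, with $\dot s>0$.

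Outgoing rays start with $\dot s>0$ on the tip, and with $\dot s=0$ and $J>0$ on the wall. We conclude that, for all parameters in $\Gamma$, they have $\dot s>0$ at all positive times. Since $\ddot s\ge0$ outside the bend, $r\to\infty$ if they stay in $\Dcal$. The outer normal of $\Dcal$ has $\mathrm ds\le0$, so they never return orthogonally.

\emph{Step 3: tangencies.} Near the tip, the projection of a ray to $\R^{j+1}$ is a regular curve in a plane through $0$. Unless it is radial, $y=1/r$ satisfies $y''+y=(1-\delta^2)y\ge0$ as a function of the polar angle. So the curve lies locally on the same closed side of its Euclidean tangent line as $0$. A tangent hyperplane of the tip meets $D$ in one point, and has $0$ strictly on its outer side. Hence no ray is tangent to the tip.

For the wall, put $u=\theta_0-\cos\beta\ge0$. By \eqref{eq:theta},
\[
\tfrac{\mathrm d}{\mathrm dt}(r^2\dot u)=-r^2|\dot\theta|^2\theta_0+\sigma\delta^2\chi\,\big(\Lambda_1\dot s^2\langle\nabla\psi,\nabla\theta_0\rangle-\Lambda_2|\dot z|^2|\nabla\theta_0|^2\big).
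\]
This is nonpositive outside the bend. If $|p|\ge\eta$, it is nonpositive everywhere near the wall. Indeed, there $\dot s^2\le2$, $|\nabla\psi|\le1/\cos\beta$, $|\dot z|\ge\eta$ and $\frac12\le|\nabla\theta_0|^2\le1$.

Suppose that $u=\dot u=0$ at some time. As long as the expression is nonpositive, integrating backwards gives $u\le0$, that is, $u\equiv0$. No ray begins by running along the wall. So a ray that is tangent to the wall has $|p|<\eta$ and has already met the bend. This completes (i). If such a ray is outgoing, Step~2 shows that it starts on the tip.

\emph{Step 4: focal points.} Such an outgoing ray has $L=L_*$ and crosses $\{1\le r\le2\}$, so initially $J=O(\delta)$. Write the tip as a graph $r=\varrho(\theta)$. The only critical point of $\varrho$ is a nondegenerate minimum at the pole. The angle between the normal and $\partial_s$ has tangent $L|\nabla\varrho|/r$, so $L|\nabla\varrho|=O(\delta)$ at the starting point. This point is therefore close to the pole. On the $j$ directions tangent to $\partial D$ there,
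\[
\mathrm{II}=L\nabla^2\varrho+O(1)>G_{L,\sigma}
\]
for large $L$. On $\{r\le2\}$ the metric $L^2\mathrm dr^2+r^2g_{\Sp^j}+|\mathrm dz|^2$ has nonnegative curvature. So \eqref{eq:index} is negative definite on the fields $(1-t)_+E(t)$, where $E$ is parallel and $E(0)$ is one of those directions. This completes (ii).

\emph{Step 5: proof of (iii).} Let $\sigma=1$. An outgoing ray from the wall can go to infinity only if it starts at $r>3$. By \eqref{eq:sweep} it then sweeps at least $\frac\pi2>\beta$, so its final direction lies beyond the pole.

An outgoing ray from the tip would have to cross $\{\chi=1\}$. It would do so with $\dot s^2\ge\frac12$, during a time interval which we may take of length $L/3$. By \eqref{eq:theta}, the angular momentum $\mu=r^2(\theta_0^2+\theta_1^2)\dot\psi$ satisfies $\dot\mu\ge\delta^2\Lambda_1/2$ there. On the first or on the last quarter of the interval, $\mu$ thus has constant sign and $|\mu|\ge\delta\Lambda_1/24$. Since $r\le3$, the angle $\psi$ varies by at least $\Lambda_1/(24\cdot12\cdot9)>\pi$. This is impossible in $\Dcal$.
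\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $K_\varepsilon$ be the closed $\varepsilon$-neighborhood of $K$. Its support function is $h+\varepsilon$, so it is a smooth disk with strictly convex boundary.

For $A\in\Sigma_i$ choose a linear isometry $F_A$ from $\R^{j+1}$ to the normal space of $\Sigma_i$, smooth in $A$, that takes $C_{\beta(A)}$ to the cone of Lemma~\ref{lem:body}(b). Near $\Sigma_i$ use the coordinates
\[
(r\theta,A)\longmapsto A+\varepsilon F_A\big(r\theta-c_{\beta(A)}\big).
\]
Since $K$ lies in its tangent cones, points of $K_\varepsilon$ have $r\theta\in D$. Choose a smooth map $A\mapsto(L,\sigma)$ with values in $\Gamma$, equal to $(L_*,1)$ at $e_i$ and to $(1,0)$ near $\partial\Sigma_i$. Let $g_\varepsilon$ be the Euclidean metric plus the tensors
\[
\varepsilon^2\big(\lambda^2(1+2\sigma\delta^2\Lambda_1\chi\psi)-1\big)\,\mathrm dr^2-2\sigma\delta^2\Lambda_2\chi\theta_0\,g_{\Sigma_i},\qquad m\le i\le N-1,
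\]
where $g_{\Sigma_i}$ is the induced metric. They are supported in the set $W_\varepsilon\subset K_\varepsilon$ of the points with $r\le5$ over some $\Sigma_i$. For small $\varepsilon$, $g_\varepsilon$ is a smooth Riemannian metric on $K_\varepsilon$.

Let $\varepsilon\to0$ and $A_\varepsilon\to A$ in $\Sigma_i$, and dilate by $1/\varepsilon$ about $A_\varepsilon$. The dilates of $K$ converge to its tangent cone at $A$. Indeed, they lie in the tangent cones at $A_\varepsilon$, and by convexity they eventually contain each interior point of the cone at $A$. Hence the dilates of $K_\varepsilon$ converge to $\Dcal$. The boundary normals converge too, being given by the nearest point projections to the dilates of $K$. Near the tip the boundaries converge smoothly, because there $\partial K_\varepsilon$ is the $\varepsilon$-tube about the sphere $S_i$. The metrics $\varepsilon^{-2}g_\varepsilon$ converge smoothly to \eqref{eq:model}, with the parameters of $A$.

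We claim that for small $\varepsilon$ \emph{no OGC meets $W_\varepsilon$, and every O--T chord that meets $W_\varepsilon$ has at least $j$ focal points.} Otherwise there is a sequence of counterexamples $\gamma_\varepsilon$, all of the same type. We pass to subsequences freely.

Up to its first point in $W_\varepsilon$, the curve $\gamma_\varepsilon$ follows a normal segment of $K_\varepsilon$. That point is within $O(\varepsilon)$ of $\partial K_\varepsilon$. By Lemma~\ref{lem:body}(a) and convexity, it is within $O(\varepsilon)$ of one of the two ends of the segment. It converges to some $A\in\Sigma_i$, and we dilate about its base point $A_\varepsilon$.

\emph{Case 1: the point is near the final end.} The segments converge to a normal segment of $K$ ending at $A$. The dilated curves converge to an incoming ray, whose momentum $p$ is the vector of Lemma~\ref{lem:body}(c). By Lemma~\ref{lem:model}(i) this ray ends at a finite time.

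If the $\gamma_\varepsilon$ are O--T chords, the ray ends tangentially, so $|p|<\eta$. By Lemma~\ref{lem:body}(c), $\gamma_\varepsilon$ has $j$ focal points before it reaches $W_\varepsilon$, a contradiction. If they are OGC's, the ray ends orthogonally, so $p=0$. By Lemma~\ref{lem:body}(c), $A=e_i$ and the ray comes in parallel to the axis. Then $\sigma=1$, and the reversed ray contradicts Lemma~\ref{lem:model}(iii).

\emph{Case 2: the point is near the initial end.} The dilated curves converge to an outgoing ray, of positive length. Suppose first that this length is finite. By Lemma~\ref{lem:model}(ii), the $\gamma_\varepsilon$ are O--T chords, and the ray starts on the tip and has $j$ focal points. By lower semicontinuity so does $\gamma_\varepsilon$, a contradiction.

Suppose now that the length is infinite. Then $\gamma_\varepsilon$ leaves $W_\varepsilon$ along a straight line, whose limit direction is orthogonal to $\Sigma_i$ at $A$. It does not meet $W_\varepsilon$ again. Indeed, this could happen only after a length much greater than $\varepsilon$. The limit direction would then be tangent to $\Sigma_i$ at $A$, or would point to another point of $\bigcup_k\Sigma_k$. The first is impossible, and the second is excluded by Lemma~\ref{lem:body}(d).

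So $\gamma_\varepsilon$ ends outside $W_\varepsilon$, and by strict convexity it is not an O--T chord. If it is an OGC, its reverse falls under Case~1. The claim is proved.

A geodesic that avoids $W_\varepsilon$ is a Euclidean segment, so it is not an O--T chord. If it is an OGC, it lies on a coordinate axis, by Lemma~\ref{lem:body}(a). The axes that avoid $W_\varepsilon$ are those of $e_0,\dots,e_{m-1}$. Hence $(K_\varepsilon,g_\varepsilon)$ has exactly $m$ OGC's, and each of its O--T chords has at least $j$ focal points.\qed

\end{document}
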